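# A short proof of the probabilistic representation for the heat equation with a fractional dynamic boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ovidio showed that the heat equation with a Caputo derivative in the boundary condition is solved by an elastic Brownian motion delayed at the boundary by a stable subordinator. We give a short proof. Sources that are polynomials in $e^t$ produce smooth solutions. By Weierstrass's theorem, the probabilistic formula is a limit of strict supersolutions of this form. The derivative test at a maximum then finishes the argument.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary and outer unit normal $\mathbf n$. Let $\alpha\in(0,1]$, $\eta,\sigma>0$ and $c\ge0$. Put $a=\eta/\sigma$ and $b=c/\sigma$. For $f\in C(\bar\Omega)$ consider

$$
\begin{cases}
\partial_tu=\Delta u &\text{in }(0,\infty)\times\Omega,\\
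aD_t^\alpha u+\partial_{\mathbf n}u+bu=0&\text{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)=f&\text{on }\bar\Omega .
\end{cases}\tag{1}
$$

Here $D^1_t=\partial_t$, and for $\alpha<1$

$$
D_t^\alpha u(t,x)=\frac1{\Gamma(1-\alpha)}\int_0^t\partial_su(s,x)\,(t-s)^{-\alpha}\,ds .
$$

A *solution* is a function $u\in C([0,\infty)\times\bar\Omega)$ that satisfies (1) pointwise and lies in the class $\bar D_L$ of [3]. Membership means that $\partial_tu$ is continuous on $(0,\infty)\times\partial\Omega$ and, if $\alpha<1$, that the last integral converges absolutely there. The normal derivative need only exist as a one-sided derivative at each point. Appendix A covers weak normal derivatives and initial values attained only pointwise and boundedly.

Let $X$ be reflected Brownian motion with generator $\Delta$, and let $\gamma$ be its boundary local time [10]:

$$
X_s=x+\sqrt2\,B_s-\int_0^s\mathbf n(X_r)\,d\gamma_r .
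$$

The process $\gamma$ is continuous and nondecreasing, and grows only when $X\in\partial\Omega$. Let $H$ be an independent subordinator with $\mathbf Ee^{-\lambda H_r}=e^{-r\lambda^\alpha}$. For $t\in\mathbb R$ define

$$
V_s=s+H_{a\gamma_s},\qquad \tau_t=\inf\{s\ge0:V_s>t\},\qquad
v_f(t,x)=\mathbf E_x\big[f(X_{\tau_t})\,e^{-b\gamma_{\tau_t}}\big].
$$

The clock $V$ is strictly increasing and $\tau_t\le t^+$. In particular $v_f(t,\cdot)=f$ for $t\le0$. Also $|v_f-v_g|\le\|f-g\|_\infty$.

Elastic Brownian motion $X^{el}$ is $X$ killed when $b\gamma$ reaches an independent unit exponential variable. Hence $v_f(t,x)=\mathbf E_x[f(\bar X_t)]$ with $\bar X_t=X^{el}_{\tau_t}$.

**Theorem 1.** *Let $f\in C(\bar\Omega)$.*

**(a)** *Every solution of (1) equals $v_f$.*

**(b)** *The function $v_f$ is bounded and continuous on $[0,\infty)\times\bar\Omega$. For every $\lambda>0$, its Laplace transform $W=\int_0^\infty e^{-\lambda t}v_f(t,\cdot)\,dt$ is the $H^1$ weak solution of the transformed problem*

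$$
\lambda W-\Delta W=f\ \text{ in }\Omega,\qquad \partial_{\mathbf n}W+(b+a\lambda^\alpha)W=a\lambda^{\alpha-1}f\ \text{ on }\partial\Omega. \tag{2}
$$

### Previous work

Part (a), for $c>0$, is the main theorem of D'Ovidio [3, §4.2, Theorem 4.6]. Equation (2) is the sense in which the proof there verifies that $v_f$ solves (1). On the half-line the result is due to Itô and McKean [7] for $\alpha=1$, and to D'Ovidio [2] for $\alpha<1$. Capitanelli and D'Ovidio [1] extend it to a class of non-smooth domains, which we do not treat.

The simplest proof I know on bounded domains is that of [3]. It computes $W$ by a change of variables through the discontinuous clock $V$, and splits it into two potentials. These are identified using the resolvent of elastic Brownian motion and Papanicolaou's theorem [13]. Their sum is recognised as the resolvent of a Feller–Wentzell process with $\lambda$-dependent stickiness, and the transform is inverted. To obtain (a) this way, one must also know that an arbitrary solution has a Laplace transform that commutes with $\Delta$ and $\partial_{\mathbf n}$. That point is left implicit in [3].

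### What is new

The contribution is the proof. Part (a) is proved in Section 2 without Laplace inversion, integration against $dV$, semigroup theory or Papanicolaou's theorem. The unknown solution is tested at a single point, so no estimate on it is needed. Part (b) follows in a few lines.

Besides Itô's formula and Weierstrass's approximation theorem, we use one textbook fact [5, Theorem 6.31].

> **(R)** For constants $\lambda,\beta>0$ and smooth data $G^\circ,G^\partial$, the Robin problem $\lambda w-\Delta w=G^\circ$ in $\Omega$, $\partial_{\mathbf n}w+\beta w=G^\partial$ on $\partial\Omega$, has a solution $w\in C^2(\bar\Omega)$.

The appendices are not used in the proof. Appendix B shows that $v_f$ always satisfies the equations for $t>0$ when the Caputo derivative is taken in Marchaud's form. It also shows that $v_f\in\bar D_L$ for smooth $f$, but not for every continuous $f$. So (a) cannot be strengthened to existence in $\bar D_L$ for all continuous data.

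Several ingredients are borrowed. Using Marchaud's form and trading the initial datum for a source are standard for time-fractional equations [4, 6]. The sign of the Caputo derivative at a maximum is Luchko's extremum principle [11]. One-sided polynomial approximation of a step function is Karamata's device [8]. Step 2 below combines the averaging over $H$ from [3] with the classical Itô proof of the Robin formula.

## 2. Proof of Theorem 1(a)

Sources are pairs $h=(h^\circ,h^\partial)$, with an interior and a boundary component. Inequalities between pairs are componentwise, and a scalar stands for the pair with two equal components. We abbreviate

$$h\,dA_s=h^\circ\,ds+h^\partial\,d\gamma_s .$$

**Step 1: the operator.** For $\alpha=1$ let $\mathcal D=\partial_t$. For $\alpha<1$ let $\mathcal D$ be Marchaud's derivative,

$$
\mathcal Dy(t)=\int_0^\infty\big(y(t)-y(t-r)\big)\,\nu(dr),\qquad \nu(dr)=\frac{\alpha\,dr}{\Gamma(1-\alpha)\,r^{1+\alpha}} .
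$$

In both cases $\mathcal De^{\lambda t}=\lambda^\alpha e^{\lambda t}$ for $\lambda\ge0$, and $\mathcal Dy(t)\ge0$ whenever $y(t)=\max_{s\le t}y(s)$.

Extend a solution $u$ by $u(t,\cdot)=f$ for $t<0$. Since $\nu((r,\infty))=r^{-\alpha}/\Gamma(1-\alpha)$, Fubini's theorem gives $D_t^\alpha u=\mathcal Du$ on $(0,\infty)\times\partial\Omega$. Thus $\mathcal Lu=0$ for $t>0$, where

$$
\mathcal L\phi=\big(\partial_t\phi-\Delta\phi,\ \ a\mathcal D\phi+\partial_{\mathbf n}\phi+b\phi\big).
$$

For $w=w(x)$ we have $\mathcal L(e^{\lambda t}w)=e^{\lambda t}L_\lambda w$, where

$$
L_\lambda w=(\lambda w-\Delta w,\ \partial_{\mathbf n}w+\beta_\lambda w),\qquad\beta_\lambda=b+a\lambda^\alpha .
$$

**Step 2: exponential sources.** Use the usual augmentation of the filtration of $B$, with the whole path of $H$ included at time $0$. Then $B$ is still a Brownian motion, and each $\tau_t$ is a bounded stopping time. For $w\in C^2(\bar\Omega)$, $\lambda\ge0$ and a bounded stopping time $S$, Itô's formula gives

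$$
w(x)=\mathbf E_x\big[e^{-\lambda S-\beta_\lambda\gamma_S}w(X_S)\big]+\mathbf E_x\int_0^Se^{-\lambda s-\beta_\lambda\gamma_s}L_\lambda w(X_s)\,dA_s. \tag{3}
$$

The stochastic integral has mean zero because its integrand is bounded. Define the positive linear operator

$$
Uh(t,x)=\mathbf E_x\int_0^\infty e^{-b\gamma_s}\,h(t-V_s,X_s)\,dA_s .
$$

Let $\lambda>0$, let $G=G(x)$ be a smooth pair, and solve $L_\lambda w=G$ by (R). By independence, $\mathbf E[e^{-\lambda V_s}\mid B]=e^{-\lambda s-a\lambda^\alpha\gamma_s}$. Letting $S\to\infty$ in (3), we get

$$
U(e^{\lambda t}G)=e^{\lambda t}\,\mathbf E_x\int_0^\infty e^{-\lambda s-\beta_\lambda\gamma_s}G(X_s)\,dA_s=e^{\lambda t}w(x). \tag{4}
$$

The integral converges absolutely, being bounded by $\|G\|_\infty(1/\lambda+1/\beta_\lambda)$.

Call $h$ *elementary* if $h=\sum_{k=1}^me^{kt}G_k(x)$ with smooth pairs $G_k$. For such $h$, (4) and Step 1 show that $Uh$ is $C^2$ on $\mathbb R\times\bar\Omega$ and that $\mathcal LUh=h$.

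**Step 3: the formula has a step function as its source.** Let $g\in C^\infty(\bar\Omega)$, $F=-L_0g$ and $\chi=\mathbf 1_{(0,\infty)}$. Since $V$ is strictly increasing, $\mathbf 1_{\{s<\tau_t\}}=\chi(t-V_s)$ for all $s\ne\tau_t$. The measures $ds$ and $d\gamma_s$ have no atoms. So (3), with $w=g$, $\lambda=0$ and $S=\tau_t$, reads

$$
v_g=g+U(\chi F),\qquad\text{where }(\chi F)(t,x)=\chi(t)F(x). \tag{5}
$$

**Step 4: approximation from above.** Fix $T>0$ and $K\ge\|F\|_\infty$. For integers $j\ge1$ put

$$
\theta_j(t)=(1-j|t|)^+,\qquad q_j=(1-\theta_j)\chi F+K\theta_j .
$$

The pair $q_j$ is continuous, vanishes for $t\le-1$, and satisfies $0\le q_j-\chi F\le2K\theta_j$. So each component of $e^{-t}q_j+1/j$ extends to a continuous function of $(e^t,x)$ on the compact set $[0,e^T]\times\bar\Omega$ or $[0,e^T]\times\partial\Omega$. Approximate it by a polynomial in $(e^t,x)$ with error less than $1/j$, and multiply by $e^t$. This gives an elementary $h_j$ with

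$$
0<h_j-\chi F\le2K\theta_j+2e^t/j\qquad(t\le T).
$$

The right side is at most $(2K+2)e^t$, and $U(e^t)$ is finite by (4). The right side also tends to $0$ for $t\neq0$, and on each path $t-V_s=0$ for at most one $s$. By dominated convergence, $U(h_j-\chi F)\to0$ pointwise for $t\le T$.

By (5) and Step 2, the $C^2$ functions $\phi_j=g+Uh_j$ therefore satisfy

$$
\phi_j\ge v_g\ \text{ and }\ \phi_j\to v_g\quad(t\le T),\qquad\qquad \mathcal L\phi_j=h_j-F>0\quad(0<t\le T). \tag{6}
$$

**Step 5: comparison.** Suppose that $u$ is continuous on $[0,T]\times\bar\Omega$, that $u\le f$ for $t\le0$, and that $\mathcal Lu\le0$ for $0<t\le T$. We claim that $u\le v_f$ for $t\le T$.

Take a smooth $g\ge f$ and put $z=u-\phi_j$. For $t\le0$ we have $u\le g=v_g\le\phi_j$, so $z\le0$. If $z$ is positive somewhere on $(-\infty,T]\times\bar\Omega$, it attains a positive maximum over that set at a point $(t_0,x_0)$ with $t_0>0$.

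- If $x_0\in\Omega$, then $\partial_tz\ge0$ and $\Delta z\le0$ at that point.
- If $x_0\in\partial\Omega$, then $\mathcal Dz\ge0$, $\partial_{\mathbf n}z\ge0$ and $bz\ge0$ at that point.

Both cases contradict $\mathcal Lz\le-\mathcal L\phi_j<0$. Hence $u\le\phi_j$. Letting $j\to\infty$, and then $g\to f$ uniformly, proves the claim.

If $u$ is a solution, the claim applies to $(u,f)$ and to $(-u,-f)$, for every $T$. Thus $u=v_f$. ∎

## 3. Proof of Theorem 1(b)

Let $g$ be smooth. By (6), $v_g=\inf_j\phi_j$ for $t\le T$, so $v_g$ is upper semicontinuous. The same holds for $v_{-g}=-v_g$, so $v_g$ is continuous.

Let $W$ be the Laplace transform of $v_g$. Since $\lambda\int_0^\infty e^{-\lambda t}\chi(t-V_s)\,dt=e^{-\lambda V_s}$, equations (5) and (4) give $\lambda W=g+w$, where $L_\lambda w=-L_0g$. Therefore

$$
L_\lambda W=\lambda^{-1}(L_\lambda-L_0)g=(g,\ a\lambda^{\alpha-1}g),
$$

which is (2) for $g$. Testing this equation against $W$ gives $\|W\|_{H^1}\le C_\lambda\|g\|_\infty$. Since also $|v_g|\le\|g\|_\infty$, all the assertions pass to uniform limits $g\to f$. ∎

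**Remark (general subordinators).** Let $H$ have any nonzero Laplace exponent $\Phi(\lambda)=\kappa\lambda+\int(1-e^{-\lambda r})\,\nu(dr)$. Replace $D^\alpha_ty$ by $\kappa y'(t)+\int_0^ty'(s)\,\nu((t-s,\infty))\,ds$. Define $\mathcal D$ with this $\nu$ and the extra term $\kappa\partial_t$. Sections 2 and 3 then hold word for word with $\Phi(\lambda)$ in place of $\lambda^\alpha$. This is the extension indicated in the conclusions of [3].

## Appendix A. Other readings of the hypotheses

**Weak normal derivatives.** Suppose, as in the generator domains of [3], that $u(t,\cdot)\in H^1(\Omega)$ has bounded Laplacian, and define $\partial_{\mathbf n}$ by Green's formula:

$$
\int_\Omega(\nabla w\cdot\nabla\psi+\psi\,\Delta w)=\int_{\partial\Omega}\psi\,\partial_{\mathbf n}w\qquad(\psi\in H^1(\Omega)).
$$

Theorem 1(a) still holds. The function $\mathcal Du(t,\cdot)$ is continuous on $\partial\Omega$ by dominated convergence, so the boundary condition makes $\partial_{\mathbf n}u(t,\cdot)$ continuous. Step 5 needs only that $\partial_{\mathbf n}w(x_0)\ge0$ when $w=z(t_0,\cdot)$ is maximal at $x_0\in\partial\Omega$.

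Suppose instead that $\partial_{\mathbf n}w(x_0)<-\varepsilon<0$. Let $\rho\in C^\infty(\bar\Omega)$ equal the distance to $\partial\Omega$ near $\partial\Omega$, and put

$$\tilde w=w-\varepsilon\rho+M\rho^2-|x-x_0|^2 .$$

Choose $M$ large and then a small ball $O$ about $x_0$. In $O$ we have $\Delta\tilde w>0$, $\partial_{\mathbf n}\tilde w<0$ and $\tilde w\le\tilde w(x_0)-|x-x_0|^2$. For small $\delta>0$, the function $\psi=\mathbf 1_O(\tilde w-\tilde w(x_0)+\delta)^+$ is nonzero and lies in $H^1$. Green's formula for $\tilde w$ and $\psi$ then has a positive left side and a nonpositive right side, a contradiction.

**Pointwise initial values.** Theorem 1(a) also holds if joint continuity at $t=0$ is replaced by boundedness near $t=0$ and $u(t,x)\to f(x)$ for each $x\in\bar\Omega$. Extend $u$ by $f$ as before. For $\varepsilon>0$ put

$$
m(t,x)=\int_1^\infty u(\varepsilon+t-tr,x)\,\alpha r^{-1-\alpha}\,dr,\qquad f_\varepsilon(x)=\max_{0\le t\le T}m(t,x).
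$$

By dominated convergence $m$ is continuous on $[0,T]\times\bar\Omega$, so $f_\varepsilon$ is continuous. Also $f_\varepsilon\ge m(0,\cdot)=u(\varepsilon,\cdot)$. Since $m$ averages $u$ over times at most $\varepsilon$, we have $f_\varepsilon\to f$ boundedly and pointwise.

Let $\tilde u(t,\cdot)=u(t+\varepsilon,\cdot)$ for $t\ge0$ and $\tilde u(t,\cdot)=f_\varepsilon$ for $t<0$. On $(0,T]\times\partial\Omega$,

$$
\mathcal D\tilde u(t,x)=\mathcal Du(t+\varepsilon,x)+\nu((t,\infty))\big(m(t,x)-f_\varepsilon(x)\big)\le\mathcal Du(t+\varepsilon,x),
$$

with $\nu=0$ if $\alpha=1$. Step 5 gives $u(t+\varepsilon,x)\le v_{f_\varepsilon}(t,x)$. Let $\varepsilon\to0$, and repeat with $-u$.

## Appendix B. Existence for positive times

**Proposition 2.**

1. *For every $f\in C(\bar\Omega)$, the map $t\mapsto v_f(t,\cdot)$ is smooth from $(0,\infty)$ to $Y=H^1(\Omega)\cap C(\bar\Omega)$. Moreover $\mathcal Lv_f=0$ for $t>0$, with the weak normal derivative.*
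2. *If $f\in C^\infty(\bar\Omega)$, then $v_f$ is smooth on $(0,\infty)\times\bar\Omega$ and is a solution in the sense of Section 1.*
3. *If $\alpha<1$, there is $f\in C(\bar\Omega)$ with $v_f\notin\bar D_L$. For this $f$, problem (1) has no solution in that class.*

Let $N=L_1^{-1}$ be the weak solution operator. By (4), the energy estimate and density, $N$ maps continuous pairs boundedly into $Y$. We use two further elliptic facts.

- For $k\ge1$, $N$ maps $H^{k-1}(\Omega)\times H^{k-1/2}(\partial\Omega)$ boundedly into $H^{k+1}(\Omega)$ [9, Chapter 2].
- For $p>d$, $N$ maps $L^p(\Omega)\times L^p(\partial\Omega)$ boundedly into $C(\bar\Omega)$ [12, Theorem 3.14].

*Proof of 1.* Let $\Sigma=\{|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4\}$. For $\lambda\in\Sigma$, the quadratic form of $L_\lambda$, multiplied by $e^{-i(\arg\lambda)/2}$, has real part at least $\cos(3\pi/8)\|w\|_{H^1}^2$. By the Lax–Milgram lemma, (2) has a unique solution $W(\lambda)$, holomorphic and bounded in $H^1$. Put

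$$
W_0=N(f,a\lambda^{\alpha-1}f),\qquad Q_\lambda w=N\big((1-\lambda)w,\ a(1-\lambda^\alpha)w\big).
$$

Then $W=W_0+Q_\lambda W$, so $W=\sum_{j<m}Q_\lambda^jW_0+Q_\lambda^mW$ for every $m$. The operator $Q_\lambda$ has norm $O(|\lambda|)$ on $Y$ and from $H^k$ to $H^{k+1}$. Take $m=d$ and use $H^{d+1}\subset Y$. It follows that $W$ is holomorphic and polynomially bounded in $Y$. If $f$ is smooth, the same holds in every $H^k$.

Let $y$ be continuous and of polynomial growth on $[0,\infty)$. If its Laplace transform $\hat y$ extends holomorphically to $\Sigma$ with polynomial growth, then

$$
y(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{\lambda t}\hat y(\lambda)\,d\lambda\qquad(t>0).
$$

To see this, choose $m$ with $\lambda^{-m}\hat y=O(|\lambda|^{-2})$, apply Bromwich's formula to the $m$-fold primitive of $y$, move the contour, and differentiate $m$ times.

By Theorem 1(b), this applies to $v_f$, and the integral converges in $Y$ with all its $t$-derivatives. It also applies to the Riemann–Liouville integral $J$ of order $1-\alpha$ of $v_f-f$, whose transform is $\lambda^{\alpha-1}(W-f/\lambda)$. Multiply the weak form of (2) by $e^{\lambda t}$ and integrate over $\partial\Sigma$. Since $\int_{\partial\Sigma}e^{\lambda t}d\lambda=0$, we obtain

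$$
\partial_tv_f=\Delta v_f,\qquad a\,\partial_tJ+\partial_{\mathbf n}v_f+bv_f=0 .
$$

Finally, $\partial_tJ=\mathcal Dv_f$. This is trivial for $\alpha=1$. For $\alpha<1$, split $v_f(\cdot,x)-f(x)$ into a continuous part supported in $[0,t/2]$ and a smooth part vanishing near $(-\infty,0]$. For the first part, differentiate the kernel of $J$. For the second, differentiate the function and use Step 1.

*Proof of 2.* The contour integral now converges in every $H^k$, which gives smoothness. By (5),

$$v_f=f+U(\chi F^+)-U(\chi F^-),$$

and both potentials are finite and nondecreasing in $t$. So $\partial_tv_f(\cdot,x)$ is integrable near $0$, and $v_f\in\bar D_L$.

*Proof of 3.* Fix $x\in\partial\Omega$ and write $v_f(t,x)=\int f\,d\mu_t$, where $\mu_t$ is a sub-probability measure. By Theorem 1(b), $\mu_t\to\delta_x$ weakly as $t\downarrow0$, and

$$\int_0^\infty e^{-t}\int f\,d\mu_t\,dt=N(f,af)(x).$$

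Let $f$ decrease to $\mathbf 1_{\{x\}}$. Since $d\ge2$, the $L^p$ bound on $N$ shows that $\mu_t(\{x\})=0$ for almost every $t$.

Hence every punctured ball about $x$ has $\mu_t$-mass arbitrarily close to $1$ at suitable arbitrarily small times. So we can choose inductively times $1>t_k\downarrow0$ and continuous functions $0\le\psi_k\le1$, with disjoint compact supports avoiding $x$, such that $\int\psi_k\,d\mu_{t_k}>1-2^{-k}$.

The function $f=\sum_{k\ge1}(-1)^k\psi_k/k$ is continuous, and

$$|v_f(t_k,x)-(-1)^k/k|\le2^{1-k}.$$

Thus $v_f(\cdot,x)$ has infinite variation on $(0,1)$, so $v_f\notin\bar D_L$. The last assertion follows from Theorem 1(a). ∎
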